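\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\cc}{\mathsf c}
\newcommand{\cO}{\mathcal O}
\newcommand{\cV}{\mathcal V}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Adsorption along arbitrary flows]{Upscaling nonlinear adsorption along arbitrary incompressible flows in periodic porous media}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We homogenize the transport of adsorbing solutes in a periodic porous medium under strong convection, when the velocity depends on both the macroscopic variable and the pore variable. The mean flow is any smooth incompressible field and may shear or be chaotic. When the drift does not depend on the concentration, we prove that the local advection--dispersion equation is accurate to order $\sqrt\ve$ on the diffusive time scale. On the torus we also identify the limit in the moving frame: it is a nonlinear diffusion on the span of the $H^1$ eigenfunctions of the flow. When $N$ solutes compete for immobile Langmuir sites, the drift depends on the concentrations and the answer changes. The concentrations become constant along streamlines and solve a dispersion system on the $H^1$ first integrals of the flow. This answers a question of Allaire and Hutridurga on locally periodic velocities, without the bounded Jacobian hypothesis of Holding, Hutridurga and Rauch.
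\end{abstract}

\maketitle

\section{Introduction and setting of the problem}

Since Taylor \cite{Tay}, it has been known that flow and molecular diffusion combine into a much stronger spreading, called dispersion. If convection, diffusion and adsorption are comparable in each pore of size $\ve$, the macroscopic velocity is of order $1/\ve$, and dispersion is seen only by an observer who follows the solute. Two-scale convergence with drift \cite{MP,DP} makes this rigorous. It has been applied to linear adsorption \cite{AMP,AH12}, to linear systems \cite{AH15} and to nonlinear models \cite{AH,RBCM}. The method requires the drift to be one constant vector.

Real flows are not uniform. Allaire and Hutridurga \cite{AH} treat one solute with a Langmuir isotherm, a periodic velocity, and equal mean velocities in the fluid and on the pore walls. They leave open the case of velocities $b(x,x/\ve)$, for which they have no candidate for the limit, and the case of unequal drifts. They also note that applications involve several solutes. To our knowledge, the best result on the first question is that of Holding, Hutridurga and Rauch \cite{HHR}. It concerns a linear equation without adsorption, and it assumes that the Jacobian matrix of the mean flow stays bounded for all times. This excludes shear, differential rotation, saddle points and chaos. In general, the derivatives of the moving frame can be as large as $e^{C/\ve}$. The present paper needs no assumption on the dynamics of the mean flow.

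We now describe the model. Let $d=2$ or $3$, and let $X$ be $\R^d$ or the torus $\T^d$; in the second case $1/\ve$ is an integer. The fluid part $Y^0$ of the periodic cell is a smooth open set whose periodic extension is connected. Its boundary is $\Gamma$, its outer normal is $n$, and $\eta=|\Gamma|/|Y^0|$. We write $\langle\cdot\rangle$ and $\langle\cdot\rangle_s$ for the averages over $Y^0$ and $\Gamma$, and $\nabla^s$, $\dv^s$ for the tangential operators. The pore space $\Omega_\ve=\{x\in X:x/\ve\in Y^0\}$ and its boundary $\Gamma_\ve$ carry the measures
$$
d\nu_\ve=|Y^0|^{-1}dx,\qquad d\sigma_\ve=\ve|\Gamma|^{-1}d\sigma .
$$
The dissolved and adsorbed concentrations $u_i$ and $v_i$, $1\le i\le N$, solve
\begin{align}
\partial_tu_i+\tfrac1\ve b_\ve\cdot\nabla u_i-\dv(D_{i,\ve}\nabla u_i)&=0&&\text{in }\Omega_\ve,\label{p1}\\
\partial_tv_i+\tfrac1\ve b^s_\ve\cdot\nabla^sv_i-\dv^s(D^s_\ve\nabla^sv_i)&=\ve^{-2}R_i&&\text{on }\Gamma_\ve,\label{p2}\\
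-\eta D_{i,\ve}\nabla u_i\cdot n&=\ve^{-1}R_i&&\text{on }\Gamma_\ve,\label{p3}
\end{align}
with initial data $(u^{in},v^{in})$. This is the scaling of \cite{AH}, with $v$ counted per unit volume of fluid.

The coefficients are locally periodic:
$$
D_{i,\ve}=D_i(x,\tfrac x\ve),\quad D^s_\ve=D^s(x,\tfrac x\ve),\quad b_\ve=b^\ve(x,\tfrac x\ve),\quad b^s_\ve=b^{s,\ve}(x,\tfrac x\ve).
$$
They are smooth in $(x,y,\ve)$, periodic in $y$, and bounded with all their derivatives. The symmetric matrices $D_i$ are uniformly positive. Either $D^s$ is a symmetric, uniformly positive map of the tangent plane, or $D^s=0$ and $b^{s,\ve}=0$. Both velocities are tangent to $\Gamma$ and satisfy
\begin{equation}\label{vel}
\begin{aligned}
\dv_yb^\ve+\ve\dv_xb^\ve&=0,&\langle b^\ve\rangle&=\bar b(x)+O(\ve^2),\\
\dv^s_yb^{s,\ve}+\ve\dv_xb^{s,\ve}&=0,&\langle b^{s,\ve}\rangle_s&=\bar b^s(x)+O(\ve^2).
\end{aligned}
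\end{equation}
Thus $b_\ve$, $b^s_\ve$, $\bar b$ and $\bar b^s$ are divergence free. We put $b=b^0$ and $b^s=b^{s,0}$. The fields proposed in \cite{AH} are those for which $b^\ve$ and $b^{s,\ve}$ do not depend on $\ve$; further examples are given in Section \ref{sec:ex}. We consider two situations.

\smallskip
\noindent\textbf{(I) The drift does not depend on the concentration.} Here $N=1$ and $R=\kappa(f(u)-v)$, where $\kappa>0$ and $f$ is smooth on $\R$, with $f(0)=0$ and $f'>0$. We assume that there is a field $b^*(x)$ such that
\begin{equation}\label{drift}
\bar b\,c+\bar b^sf(c)=b^*\,(c+f(c))\qquad\text{for all }c .
\end{equation}
This holds for every isotherm if $\bar b^s=\bar b$, which is the hypothesis of \cite{AH}. It holds for all velocities if $f$ is linear. The data are $0\le u^{in}\in\bigcap_kH^k(X)$ and $v^{in}=f(u^{in})$.

\smallskip
\noindent\textbf{(II) Competitive adsorption on immobile sites.} Here $X=\T^d$, $N$ is arbitrary, $b^s_\ve=0$, $D^s=0$, and
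$$
R_i=\kappa_i(K_iu_iv_0-v_i),\qquad v_0=1-\sum_{j=1}^Nv_j,\qquad\kappa_i>0,\qquad0<K_1<\dots<K_N .
$$
Equilibrium means $v_i=f_i(u)$, where $f_i(c)=K_ic_i/(1+\sum_jK_jc_j)$ is the Langmuir isotherm. The data are continuous and non-negative, with $\sum_{j\ge1}v_j^{in}\le1$. They need not be at equilibrium. Condition \eqref{drift} now fails wherever $\bar b\neq0$.

\smallskip
In situation (I), the cell problem is that of \cite{AH} with $x$ as a parameter. For $e\in\R^d$ it reads
\begin{equation}\label{cell}
\left\{\begin{aligned}
&(b-b^*)\cdot e+b\cdot\nabla_y\chi_e-\dv_y(D(e+\nabla_y\chi_e))=0&&\text{in }Y^0,\\
&-\eta D(e+\nabla_y\chi_e)\cdot n=\kappa f'(c)(\chi_e-\omega_e)&&\text{on }\Gamma,\\
&(b^s-b^*)\cdot e+b^s\cdot\nabla^s_y\omega_e-\dv^s_y(D^s(e+\nabla^s_y\omega_e))=\kappa(\chi_e-\omega_e)&&\text{on }\Gamma,
\end{aligned}\right.
\end{equation}
normalized by $\langle\chi_e\rangle+f'(c)\langle\omega_e\rangle_s=0$. We write $\chi_e=\chi\cdot e$ and $\omega_e=\omega\cdot e$. The dispersion tensor is
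\begin{equation}\label{disp}
A(x,c)e=\langle D(e+\nabla_y\chi_e)-b\chi_e\rangle+f'(c)\langle D^s(e+\nabla^s_y\omega_e)-b^s\omega_e\rangle_s .
\end{equation}
Our first result (Theorem \ref{thm1}) is that $u$ stays within $O(\sqrt\ve)$ of the solution of
\begin{equation}\label{ade}
\Big(\partial_t+\frac1\ve b^*(x)\cdot\nabla\Big)(c_\ve+f(c_\ve))-\dv(A(x,c_\ve)\nabla c_\ve)=0,\qquad c_\ve(0)=u^{in},
\end{equation}
for times of order one, in the whole space or on the torus. On the torus, Theorem \ref{thm2} then gives an effective equation free of $\ve$. Only the $H^1$ eigenfunctions of $b^*\cdot\nabla$ survive, and they diffuse with the time average of $A$ along the flow.

In situation (II), let $A_i(x)$ be the dispersion tensor of a solute that does not adsorb. It is given by \eqref{cell}--\eqref{disp} with $D=D_i$, $b^*=\bar b$, $f=0$ and without the third line of \eqref{cell}. Theorem \ref{thm3} says that the concentrations converge strongly, without any moving frame, and that the limit satisfies
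$$
\bar b\cdot\nabla c_i=0,\qquad\frac{d}{dt}\int(c_i+f_i(c))\phi+\int A_i\nabla c_i\cdot\nabla\phi=0\quad\text{whenever }\phi\in H^1,\ \bar b\cdot\nabla\phi=0 .
$$
The nonlinearity therefore destroys every oscillation along the streamlines, including the eigenfunctions that survive in (I). The convergence holds along subsequences in general. It holds for the whole family if $N=1$, or under an explicit bound on $K_N$, which is about $112$ for two solutes and $40$ for three.

For a passive scalar with non-oscillating coefficients, averaging over streamlines goes back to Freidlin and Wentzell \cite{FW}; see also \cite{BR}. The role of $H^1$ first integrals was found in \cite{BHN}, and that of $H^1$ eigenfunctions in \cite{CKRZ}, whose spectral argument we adapt in Section \ref{sec:limit}.

Theorem \ref{thm1} rests on two points. First, however long the flow stretches the solution of \eqref{ade}, diffusion stops it at the Batchelor length $\sqrt\ve$ \cite{Bat}, which is still much larger than a pore. A related separation of scales is used in \cite{AV}, for oscillations that travel with the flow. Second, the pore problem is contractive in $L^1$, while the residual of the two-scale expansion is small only in a dual energy norm. We reconcile the two by averaging Kru\v zkov's inequality \cite{Kr} over an ordered family of approximate solutions. For Theorem \ref{thm3} we show that the hyperbolic system of chromatography holds approximately along the streamlines. We then use its entropies and compactness, due to James, Peng and Perthame \cite{JPP}, and the idea of Chen and Frid \cite{CF} that compactness under rescaling forces decay.

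Section \ref{sec:apriori} collects the a priori estimates. Section \ref{sec:error} proves the error estimate and Section \ref{sec:limit} identifies the limit in situation (I). Section \ref{sec:comp} treats situation (II). Section \ref{sec:ex} gives examples and lists what remains open.

\section{Maximum principles and a priori estimates}\label{sec:apriori}

We fix $T>0$. The constants $C$ and $c_*>0$ may depend on $T$ but not on $\ve$, which is small. The norms of $L^2(X)$, $L^2(\nu_\ve)$ and $L^2(\sigma_\ve)$ are $\|\cdot\|$, $\|\cdot\|_\nu$ and $\|\cdot\|_\sigma$. We abbreviate $L^p(0,T;B)$ to $L^pB$.

By \cite{ACDP} there are linear extension operators $E_\ve:H^1(\Omega_\ve)\to H^1(X)$ with $\|E_\ve\psi\|\le C\|\psi\|_\nu$ and $\|\nabla E_\ve\psi\|\le C\|\nabla\psi\|_\nu$. The Poincar\'e and trace inequalities in each cell give
\begin{equation}\label{trace}
\Big|\int h\,d\nu_\ve-\int h\Big|+\Big|\int h\,d\sigma_\ve-\int h\Big|\le C\ve\|\nabla h\|_{L^1},\qquad\|h\|_\sigma\le C(\|h\|+\ve\|\nabla h\|).
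\end{equation}
The weak form of \eqref{p1}--\eqref{p3} is
\begin{multline}\label{weak}
\int\Big[(\partial_tu_i+\tfrac1\ve b_\ve\cdot\nabla u_i)\psi+D_{i,\ve}\nabla u_i\cdot\nabla\psi\Big]d\nu_\ve\\
+\int\Big[(\partial_tv_i+\tfrac1\ve b^s_\ve\cdot\nabla^sv_i)\psi^s+D^s_\ve\nabla^sv_i\cdot\nabla^s\psi^s+\ve^{-2}R_i(\psi-\psi^s)\Big]d\sigma_\ve=0 .
\end{multline}

\begin{prop}
In both situations there is a unique bounded weak solution on $(0,T)$. In (I), $0\le u\le\sup u^{in}$ and $0\le v\le f(\sup u^{in})$. In (II), $u_i\ge0$ and $v_0,\dots,v_N\ge0$.
\end{prop}

\begin{proof}
In (I), the argument of \cite[Section 2]{AH} applies. It uses only that the velocities are incompressible and tangent and that $f$ is increasing.

In (II), take $\tilde v$ with $\tilde v_0,\dots,\tilde v_N\ge0$, and solve the linear Robin problems \eqref{p1}, \eqref{p3} with $\tilde v$ in place of $v$. The incoming flux is at most $\kappa_i/(\eta\ve)$, so $0\le u_i\le C_\ve$ on $(0,T)$. Given $u$, equation \eqref{p2} is a linear ordinary differential system which preserves $v_0,\dots,v_N\ge0$. By the energy estimate and the trace inequality, $\tilde v\mapsto v$ is a contraction in $L^2((0,t_0)\times\Gamma_\ve)$ for some $t_0=t_0(\ve,T)>0$. It remains to iterate in time.
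\end{proof}

\begin{lem}
Problem \eqref{cell} has a unique normalized solution. It is smooth in $(x,y,c)$, with bounded derivatives for bounded $c$. The tensors $A$ and $A_i$ are smooth and uniformly coercive, for bounded $c$.
\end{lem}

\begin{proof}
The compatibility condition is $\bar b-b^*+f'(c)(\bar b^s-b^*)=0$, which is the derivative of \eqref{drift}. The Lax--Milgram lemma and elliptic regularity give the solution. Testing \eqref{cell} with $(\chi_e,f'(c)\omega_e)$ and using the normalization, we get
$$
Ae\cdot e=\big\langle|D^{1/2}(e+\nabla_y\chi_e)|^2\big\rangle+f'(c)\big\langle|(D^s)^{1/2}(e+\nabla^s_y\omega_e)|^2+\kappa(\chi_e-\omega_e)^2\big\rangle_s .
$$
The first term is at least $c_*|e|^2$ because the pore space is connected. The proof for $A_i$ is the same.
\end{proof}

In both situations we denote by $\cc$ the inverse of $c\mapsto c+f(c)$. In (I) we put $M=c_\ve+f(c_\ve)$ and $\hat A(x,M)=\cc'(M)A(x,\cc(M))$. Then \eqref{ade} becomes
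\begin{equation}\label{adeM}
\partial_tM+\tfrac1\ve b^*\cdot\nabla M=\dv(\hat A(x,M)\nabla M).
\end{equation}
It has a unique smooth bounded solution \cite[Chapter V]{LSU}, with $0\le M\le\sup M(0)$. The next lemma says that this solution has no scale below $\sqrt\ve$.

\begin{lem}\label{batch}
For every $k\ge0$,
$$
\|\nabla^kM\|_{L^\infty L^\infty}+\|\nabla^kM\|_{L^\infty L^2}+\|\nabla^{k+1}M\|_{L^2L^2}\le C_k\,\ve^{-k/2}.
$$
\end{lem}

\begin{proof}
Let $x(\tau)$ solve $\dot x=b^*(x)$. The function $(\tau,z)\mapsto M(\ve\tau,x(\tau)+\sqrt\ve z)$ solves a quasilinear equation in divergence form. Its diffusion matrix is $\hat A(x(\tau)+\sqrt\ve z,M)$ and its drift is
$$
\ve^{-1/2}\big(b^*(x(\tau)+\sqrt\ve z)-b^*(x(\tau))\big).
$$
For $|z|\le2$, these coefficients are bounded with all their derivatives, uniformly in $\ve$ and $\tau$. The local H\"older and Schauder estimates of \cite{LSU}, on cylinders of unit size and up to the initial time, bound all $z$-derivatives at $z=0$. This is the $L^\infty$ estimate.

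For $k=0$ the other two bounds are the energy estimate, since $\dv b^*=0$. For $k\ge1$ we differentiate \eqref{adeM} $k$ times. By the first step, $|\nabla^l[\hat A(x,M)]|\le C\ve^{-l/2}$. Hence
$$
\frac d{dt}\|\nabla^kM\|^2+c_*\|\nabla^{k+1}M\|^2\le C\sum_{j=1}^k\ve^{-(k+1-j)}\|\nabla^jM\|^2 .
$$
By induction, the time integral of the right-hand side is at most $C\ve^{-k}$.
\end{proof}

In situation (II) we have no uniform $L^\infty$ bound, and we use the free energy instead. Put
$$
a_i=E_\ve\sqrt{u_i},\qquad c^\ve_i=a_i^2,\qquad m^\ve=c^\ve+f(c^\ve),\qquad\mu_i=u_i\nu_\ve+v_i\sigma_\ve .
$$
Thus $c^\ve$ extends $u$, and the measure $\mu_i$ is the total amount of solute $i$.

\begin{lem}\label{entropy}
In situation (II), $a_i$ and $\sqrt{m_i^\ve}$ are bounded in $L^\infty L^2\cap L^2H^1$. The functions $c^\ve$ and $m^\ve$ are bounded in $L^{5/3}L^{5/3}$, and their gradients in $L^{5/4}L^{5/4}$. Moreover,
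\begin{equation}\label{equil}
\int_0^T\|v-f(u)\|_\sigma^2\,dt\le C\ve^2,\qquad\|\mu-m^\ve\|_{L^1H^{-1}}\le C\ve .
\end{equation}
\end{lem}

\begin{proof}
In \eqref{weak} take $\psi=\log(K_iu_i+\delta)$ and $\psi^s=\log(v_i+\delta)-\log(v_0+\delta)$, and sum over $i$. The convective terms vanish. Put $p=(K_iu_i+\delta)(v_0+\delta)$ and $q=v_i+\delta$. For fixed $\ve$ we have $R_i=\kappa_i(p-q)+O(\delta)$, and $(p-q)\log(p/q)\ge4(\sqrt p-\sqrt q)^2$. Letting $\delta\to0$ gives
$$
\sum_i\int_0^T\Big(\|\nabla\sqrt{u_i}\|_\nu^2+\ve^{-2}\|\sqrt{K_iu_iv_0}-\sqrt{v_i}\|_\sigma^2\Big)dt\le C .
$$
With the conservation of mass, this bounds $a$. The maps $a\mapsto\sqrt{m^\ve_i}$ and $a\mapsto f(c^\ve)$ are globally Lipschitz. Since $d\le3$, $a$ is bounded in $L^{10/3}L^{10/3}$, and the bounds on $c^\ve$ and $m^\ve$ follow.

Put $f_0=1-\sum_{j\ge1}f_j$. The unit vector $(\sqrt{v_j})_{0\le j\le N}$ lies within $(\sum_i|\sqrt{K_iu_iv_0}-\sqrt{v_i}|^2)^{1/2}$ of the ray spanned by the unit vector $(\sqrt{f_j(u)})_{0\le j\le N}$. The two unit vectors are therefore at most twice that far apart, which gives the first part of \eqref{equil}. For the second part, apply \eqref{trace} to $c^\ve\phi$ and $f(c^\ve)\phi$. By Sobolev's inequality, their gradients are bounded in $L^1$ by $C(1+\|a\|_{H^1}^2)\|\phi\|_{H^1}$.
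\end{proof}

\section{Validity of the dispersion equation}\label{sec:error}

This section and the next one concern situation (I).

\begin{thm}\label{thm1}
Let $X=\R^d$ or $\T^d$, and let $c_\ve$ solve \eqref{ade}. For all $t\le T$,
$$
\|u-c_\ve\|_{L^1(\nu_\ve)+L^2(\nu_\ve)}+\|v-f(c_\ve)\|_{L^1(\sigma_\ve)+L^2(\sigma_\ve)}\le C\sqrt\ve .
$$
In particular, $\|u-c_\ve\|_\nu+\|v-f(c_\ve)\|_\sigma\le C\ve^{1/4}$. If $f$ is linear, the last bound improves to $C\sqrt\ve$.
\end{thm}

We first explain how residuals are measured. For $\Psi=(\psi,\psi^s)$, let
$$
\tn\Psi^2=\|\psi\|_\nu^2+\|\nabla\psi\|_\nu^2+\ve^{-2}\|\psi-\psi^s\|_\sigma^2 .
$$
A residual is a triple $r=(r_1,r_2,r_3)(x,y)$, with $r_1$ defined for $y\in Y^0$ and $r_2,r_3$ for $y\in\Gamma$. Setting $y=x/\ve$, it acts by
$$
r[\Psi]=\int r_1\psi\,d\nu_\ve+\int(r_2\psi+r_3\psi^s)\,d\sigma_\ve .
$$
Its dual norm is $\|r\|_*=\sup\{r[\Psi]:\tn\Psi\le1\}$, and its mean is $\bar r=\langle r_1\rangle+\langle r_2+r_3\rangle_s$.

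\begin{lem}\label{osc}
Put $N_r=\sum_{j\le2}\ve^{j/2}\big\|\sup_y|\nabla_x^jr|\big\|$. If $\bar r=\dv F+h$, then
$$
\|r\|_*\le C(\ve N_r+\|F\|+\|h\|).
$$
\end{lem}

\begin{proof}
Let $\tn\Psi\le1$, and let $\bar\psi$ be the mollification of $E_\ve\psi$ at scale $\ve$. By \eqref{trace},
$$
\|\psi-\bar\psi\|_\nu+\|\psi-\bar\psi\|_\sigma+\|\psi^s-\bar\psi\|_\sigma\le C\ve,\qquad\|\bar\psi\|_{H^1}+\ve\|\nabla^2\bar\psi\|\le C .
$$
Replacing $\Psi$ by $(\bar\psi,\bar\psi)$ therefore costs at most $C\ve N_r$.

For fixed $x$, consider the periodic measure
$$
|Y^0|^{-1}r_1\,dy+|\Gamma|^{-1}(r_2+r_3)\,d\sigma-\bar r\,dy .
$$
It has mean zero, so it equals $\Delta_y\Theta$ for a periodic $\Theta$ of mean zero. The Green function is uniformly integrable on $\Gamma$, so $\sup_y|\nabla_x^j\Theta|\le C\sup_y|\nabla_x^jr|$. A total derivative has zero integral, so under the integral sign $\nabla_y$ may be replaced by $-\ve\nabla_x$. Doing this twice gives
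$$
r[(\bar\psi,\bar\psi)]=\int\bar r\,\bar\psi\,dx+\ve^2\int\Delta_x\big(\Theta(x,y)\bar\psi(x)\big)\big|_{y=x/\ve}\,dx .
$$
The first term is at most $C(\|F\|+\|h\|)$, and the second is at most $C\ve N_r$.
\end{proof}

For $|\lambda|\le1$, put $c^\lambda=\cc(M+\lambda)$ and
$$
\tilde u^\lambda=c^\lambda+\ve\,\chi(x,y,c^\lambda)\cdot\nabla c^\lambda,\qquad\tilde v^\lambda=f(c^\lambda)+\ve f'(c^\lambda)\,\omega(x,y,c^\lambda)\cdot\nabla c^\lambda .
$$
When we insert these functions, with $y=x/\ve$, in the left-hand side of \eqref{weak}, we obtain $r^\lambda[\Psi]$, where
\begin{align*}
r_1^\lambda&=\partial_t\tilde u^\lambda+\dv_xJ+\ve^{-1}\dv_yJ,\\
r_2^\lambda&=\ve^{-2}\tilde R-\eta\,\ve^{-1}J\cdot n,\\
r_3^\lambda&=\partial_t\tilde v^\lambda+\dv_xJ^s+\ve^{-1}\dv^s_yJ^s-\ve^{-2}\tilde R .
\end{align*}
Here $\tilde R=\kappa(f(\tilde u^\lambda)-\tilde v^\lambda)$, and the fluxes are
$$
J=\tfrac1\ve b^\ve\tilde u^\lambda-D(\nabla_x+\tfrac1\ve\nabla_y)\tilde u^\lambda,\qquad J^s=\tfrac1\ve b^{s,\ve}\tilde v^\lambda-D^s(\nabla_x+\tfrac1\ve\nabla^s_y)\tilde v^\lambda .
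$$

\begin{lem}\label{resid}
We have $\int_0^T\|r^0\|_*^2\,dt\le C\ve$, and $\int_0^T\|\partial_\lambda r^\lambda\|_*^2\,dt\le C$ for $|\lambda|\le1$. If $f$ is linear, then $\partial_\lambda r^\lambda=0$.
\end{lem}

\begin{proof}
Write $h\in\cO(\ve^s)$ if, for all $j$ and $l$, the function $\sup_{y,\lambda}|(\sqrt\ve\nabla_x)^j\partial_\lambda^lh|$ has norm at most $C_{jl}\ve^s$ in $L^2L^2$. An $x$-derivative lowers $s$ by $1/2$. By Lemma \ref{batch}, $\nabla M\in\cO(1)$, and multiplication by a smooth function of $(x,y,\lambda,\ve,M,\sqrt\ve\nabla M)$ preserves each class. In particular, $\nabla^2M$ and $\nabla M\otimes\nabla M$ belong to $\cO(\ve^{-1/2})$. By \eqref{adeM},
$$
\partial_tc^\lambda=-\ve^{-1}b^*\cdot\nabla c^\lambda+\cO(\ve^{-1/2}).
$$
Hence $\partial_tc^\lambda\in\cO(\ve^{-1})$, and the time derivatives of the corrector terms belong to $\cO(\ve^{-1/2})$. Taylor's formula gives
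$$
\ve^{-2}\tilde R=\ve^{-1}\kappa f'(c^\lambda)(\chi-\omega)\cdot\nabla c^\lambda+\cO(\ve^{-1/2}).
$$
Use \eqref{vel} to write the convective terms in non-divergence form, and expand. Up to $\cO(\ve^{-1/2})$, the three components of $r^\lambda$ are $\ve^{-1}$ times the three equations of \eqref{cell} with $e=\nabla c^\lambda$, the last one multiplied by $f'(c^\lambda)$. These vanish, so $r^\lambda\in\cO(\ve^{-1/2})$.

We next compute the mean. The $y$-divergences and the boundary terms cancel. The normalization of the correctors gives $\langle\tilde u^\lambda\rangle+\langle\tilde v^\lambda\rangle_s=M+\lambda$. Therefore
$$
\bar r^\lambda=\partial_tM+\dv_x\big(\langle J\rangle+\langle J^s\rangle_s\big).
$$
By \eqref{drift} and \eqref{disp}, the mean flux equals $\ve^{-1}b^*(M+\lambda)-\hat A(x,M+\lambda)\nabla M+\cO(\ve^{1/2})$, plus the contribution of the $O(\ve^2)$ terms in \eqref{vel}. Those terms are divergence free, so they add only $\cO(\ve)$ to $\bar r^\lambda$. With \eqref{adeM}, we obtain
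$$
\bar r^\lambda=\dv\Big[\big(\hat A(x,M)-\hat A(x,M+\lambda)\big)\nabla M+\cO(\ve^{1/2})\Big]+\cO(\ve).
$$
Lemma \ref{osc}, applied to $r^0$ and to $\partial_\lambda r^\lambda$, gives the two bounds. If $f$ is linear, changing $\lambda$ only adds a constant equilibrium state to $(\tilde u^\lambda,\tilde v^\lambda)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Since $\ve|\nabla M|\le C\sqrt\ve$, both $\partial_\lambda\tilde u^\lambda$ and $\partial_\lambda\tilde v^\lambda$ lie between $c_*$ and $C$. Fix $\delta\in(0,1]$ and define
$$
\mathcal E(t)=\frac1\delta\int_0^\delta\Big(\int(u-\tilde u^\lambda)^+d\nu_\ve+\int(v-\tilde v^\lambda)^+d\sigma_\ve\Big)d\lambda,
$$
$$
\Lambda=\int_0^\delta\mathbf 1_{\{u>\tilde u^\lambda\}}d\lambda,\qquad\Lambda^s=\int_0^\delta\mathbf 1_{\{v>\tilde v^\lambda\}}d\lambda,\qquad\Psi_\lambda=\frac1\delta\big((\Lambda-\lambda)^+,(\Lambda^s-\lambda)^+\big).
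$$
With $e=(u-\tilde u^0)^+$, the bulk density of $\mathcal E$ is comparable to $\min(e,e^2/\delta)$, and it dominates $c_*\Lambda^2/\delta$. The same holds on the surface. Also, $\tn{\Psi_\lambda}\le\tn{\Psi_0}$ for $\lambda\ge0$.

Subtract the equation for $(\tilde u^\lambda,\tilde v^\lambda)$ from \eqref{weak}. Test with $H_\tau(u-\tilde u^\lambda)$ and $H_\tau(v-\tilde v^\lambda)$, where $H_\tau(s)=\min(1,s^+/\tau)$. Average over $\lambda\in(0,\delta)$ and let $\tau\to0$. The convective terms vanish, the time derivatives give $\mathcal E'$, and the surface diffusion term is non-negative. Three terms remain.

\emph{Bulk diffusion.} Where $0<\Lambda<\delta$, the function $u-\tilde u^\lambda$ vanishes at $\lambda=\Lambda$, and its gradient there is $\partial_\lambda\tilde u^\lambda\,\nabla\Lambda$. By Fatou's lemma, this term is at least
$$
\frac1\delta\int\partial_\lambda\tilde u^\lambda\big|_{\lambda=\Lambda}\,D_\ve\nabla\Lambda\cdot\nabla\Lambda\,d\nu_\ve\ge\frac{c_*}\delta\|\nabla\Lambda\|_\nu^2 .
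$$

\emph{Exchange.} By dominated convergence, this term tends to
$$
\frac\kappa{\ve^2\delta}\int\!\!\int_0^\delta\Big[\big(f(u)-f(\tilde u^\lambda)\big)-(v-\tilde v^\lambda)\Big]\big(\mathbf 1_{\{\lambda<\Lambda\}}-\mathbf 1_{\{\lambda<\Lambda^s\}}\big)d\lambda\,d\sigma_\ve .
$$
If $\Lambda^s<\lambda<\Lambda$, the bracket is at least $c_*(\Lambda-\lambda)+c_*(\lambda-\Lambda^s)$. The opposite order is symmetric. So this term is at least $c_*\ve^{-2}\delta^{-1}\|\Lambda-\Lambda^s\|_\sigma^2$.

\emph{Residual.} Writing $r^\lambda=r^0+\int_0^\lambda\partial_{\lambda'}r^{\lambda'}d\lambda'$ and using Fubini's theorem, we get
$$
\frac1\delta\int_0^\delta r^\lambda\big[(\mathbf 1_{\{\lambda<\Lambda\}},\mathbf 1_{\{\lambda<\Lambda^s\}})\big]d\lambda=r^0[\Psi_0]+\int_0^\delta(\partial_\lambda r^\lambda)[\Psi_\lambda]\,d\lambda .
$$

Altogether, in the sense of distributions in time,
$$
\mathcal E'+c_*\delta\tn{\Psi_0}^2\le C\mathcal E+\Big(\|r^0\|_*+\int_0^\delta\|\partial_\lambda r^\lambda\|_*\,d\lambda\Big)\tn{\Psi_0}.
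$$
Moreover $\mathcal E(0)\le C\ve^2/\delta$. Young's inequality, Gronwall's lemma and Lemma \ref{resid} give
$$
\mathcal E(t)\le C(\ve/\delta+\delta).
$$
The last term is absent if $f$ is linear. The same argument with $\lambda\in(-\delta,0)$ bounds the negative parts.

Take $\delta=\sqrt\ve$. The part of $u-\tilde u^0$ that exceeds $\delta$ in modulus is $O(\sqrt\ve)$ in $L^1$, and the rest is $O(\sqrt\ve)$ in $L^2$. The same holds for $v-\tilde v^0$. By Lemma \ref{batch} and \eqref{trace}, the corrector terms are $O(\sqrt\ve)$ in $L^2$ at each time. This proves the first estimate. The second follows because the errors are bounded. If $f$ is linear, take $\delta=1$.
\end{proof}

\begin{rem}
Deleting $v$ and $R$ gives the same proof for a passive solute, with or without obstacles, and an $L^2$ error of order $\sqrt\ve$. This is the equation studied in \cite{HHR}. The constants depend on the mean flow only through bounds on finitely many of its derivatives.
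\end{rem}

\section{The effective equation in the moving frame}\label{sec:limit}

We now take $X=\T^d$ and remove $\ve$ from \eqref{ade}. Let $\Phi_\tau$ be the flow of $b^*$, and let $U_\tau\phi=\phi\circ\Phi_{-\tau}$. This is a unitary group on $L^2$. Every $\phi\in L^2$ splits as $\phi_c+\sum_\gamma\phi_\gamma$, where $b^*\cdot\nabla\phi_\gamma=i\gamma\phi_\gamma$ and $\phi_c$ is orthogonal to all eigenfunctions. Put
$$
Q(\phi)=\sum_\gamma\|\phi_\gamma\|_{H^1}^2\quad\text{if }\phi_c=0,\qquad Q(\phi)=+\infty\quad\text{otherwise}.
$$
Let $\cV$ be the Hilbert space of real functions with $Q<\infty$. Let $\mathcal H$ be its closure in $L^2$, and $\Pi$ the orthogonal projection onto $\mathcal H$.

The strong closure of $\{U_\tau|_{\mathcal H}\}$ is a compact abelian group $G$, with Haar probability measure $dg$. The time average along $U_\tau$ of a continuous function on $G$ equals its integral. By orthogonality of characters, $Q(\phi)=\int_G\|g\phi\|_{H^1}^2dg$ for $\phi\in\mathcal H$.

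\begin{thm}\label{thm2}
There is a unique bounded $M_0\in L^2(0,T;\cV)\cap H^1(0,T;\cV')$ such that $M_0(0)=\Pi(u^{in}+f(u^{in}))$ and, with $c_0=\cc(M_0)$,
\begin{equation}\label{eff1}
\frac d{dt}\int M_0\phi+\int_G\int_{\T^d}A(x,gc_0)\nabla(gc_0)\cdot\nabla(g\phi)\,dx\,dg=0\qquad\text{for all }\phi\in\cV .
\end{equation}
Moreover,
$$
\lim_{\ve\to0}\int_0^T\big\|u(t,x)-c_0(t,\Phi_{-t/\ve}x)\big\|_\nu^2\,dt=0 .
$$
\end{thm}

The proof uses a truncated form of $Q$. Let $B_n$ be the Fourier multiplier $\min(1-\Delta,n)$.

\begin{lem}\label{spec}
(i) The limit $Q_n(\phi)=\lim_{L\to\infty}L^{-1}\int_0^L(B_nU_\tau\phi,U_\tau\phi)\,d\tau$ exists uniformly on bounded subsets of $L^2$, and $Q_n$ increases to $Q$.

(ii) If $F$ is Lipschitz and $\phi\in\cV$, then $F(\phi)\in\cV$ and $gF(\phi)=F(g\phi)$.

(iii) Let $\psi_n$ and $Q_n(\psi_n)$ be bounded, and let $\Pi\psi_n\rightharpoonup0$. Then $\psi_n\to0$ in $L^2$.
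\end{lem}

\begin{proof}
The operator $n-B_n$ has finite rank. Apply von Neumann's ergodic theorem to conjugation by $U_\tau$ on the Hilbert--Schmidt operators. The averages of $n-B_n$ converge in norm to a compact operator $\mathcal K_n$ that commutes with $U_\tau$. Such an operator vanishes on the continuous subspace and preserves each eigenspace. Hence
$$
Q_n(\phi)=n\|\phi\|^2-(\mathcal K_n\phi,\phi)=n\|\phi_c\|^2+\sum_\gamma(B_n\phi_\gamma,\phi_\gamma),
$$
which proves (i).

For (ii), use $U_\tau F(\phi)=F(U_\tau\phi)$. This gives $Q_n(F(\phi))\le\int_G\|F(g\phi)\|_{H^1}^2dg<\infty$ for all $n$. The identity for $g$ follows by continuity.

For (iii), any weak limit $\psi$ satisfies $Q_k(\psi)\le C$ for all $k$, so $\psi\in\cV$. Since $\Pi\psi=0$, we get $\psi=0$. Then $k\limsup\|\psi_n\|^2\le C$ for every $k$, because $\mathcal K_k$ is compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
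By Theorem \ref{thm1}, it suffices to prove that $W^\ve(t)=U_{-t/\ve}M(t)$ converges to $M_0$ in $L^2L^2$.

\emph{Compactness.} For fixed $\tau$, Duhamel's formula shows that $M(t+\ve\tau)-U_\tau M(t)$ is $O(\ve)$ in $L^2H^{-1}$. It is bounded in $L^2H^1$, so it tends to zero in $L^2L^2$, locally uniformly in $\tau$. The form $Q_n$ is invariant under $U_\tau$. Lemma \ref{spec}(i) and the energy estimate therefore give
\begin{equation}\label{Qn}
\limsup_{\ve\to0}\int_0^TQ_n(W^\ve(t))\,dt\le C,\qquad\text{with $C$ independent of $n$.}
\end{equation}
If $\phi\in\cV$ is a finite sum of $H^1$ eigenfunctions, then
\begin{equation}\label{Weq}
\frac d{dt}\int W^\ve\phi=-\int\hat A(x,M)\nabla M\cdot\nabla U_{t/\ve}\phi,
\end{equation}
and $|\nabla U_\tau\phi|\le\sum_\gamma|\nabla\phi_\gamma|$. So \eqref{Weq} is bounded in $L^2(0,T)$. Along a subsequence, $\Pi W^\ve(t)$ thus converges weakly for every $t$.

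Lemma \ref{spec}(iii) has the following consequence. Given $L$ and $\delta$, there are $n$, $\delta'>0$ and finitely many $\phi_j\in\cV$ such that
$$
\|\psi\|\le L,\quad Q_n(\psi)\le L,\quad\max_j|(\psi,\phi_j)|\le\delta'\qquad\Longrightarrow\qquad\|\psi\|\le\delta .
$$
Apply this to $\psi=W^\ve(t)-W^{\ve'}(t)$. By \eqref{Qn}, the second condition fails only on a set of times of measure $O(1/L)$. So $W^\ve$ is a Cauchy sequence in measure, and therefore in $L^2L^2$. By \eqref{Qn}, its limit $M_0$ belongs to $L^2(0,T;\cV)$.

\emph{Passage to the limit.} Multiply \eqref{Weq} by a smooth $\zeta(t)$ with $\zeta(T)=0$. We may replace $\hat A(x,M)$ by $\hat A(x,U_{t/\ve}M_0)$ at a cost $o(1)$. The resulting term is $\iint\nabla M\cdot\Xi(t,U_{t/\ve})\,dx\,dt$, where
$$
\Xi(t,g)=\zeta(t)\hat A(x,gM_0(t))^{\mathsf T}\nabla(g\phi)\quad\text{belongs to }L^2(0,T;C(G;L^2)).
$$
For a field $\Xi$ in this space which is smooth in $x$, we integrate by parts and use the strong convergence of $W^\ve$ and equidistribution in $G$. The term converges to
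$$
\int_0^T\!\!\int_G\int\nabla(gM_0)\cdot\Xi(t,g)\,dx\,dg\,dt .
$$
By density, this holds for every $\Xi$. Finite sums of $H^1$ eigenfunctions are dense in $\cV$, so we obtain \eqref{eff1} and the initial condition.

\emph{Uniqueness.} Let $M_0$ and $\tilde M_0$ be two solutions, with difference $Z$. By Lemma \ref{spec}(ii), we may test with $H_\tau(Z)$. Since $\hat A$ is coercive and Lipschitz, Young's inequality gives
$$
\frac d{dt}\int\!\!\int_0^ZH_\tau(s)\,ds\,dx\le\frac C\tau\int_G\int_{\{0<gZ<\tau\}}|gZ|^2|\nabla(g\tilde M_0)|^2\,dx\,dg\le C\tau\,Q(\tilde M_0).
$$
Letting $\tau\to0$ gives $Z\le0$, and by symmetry $Z=0$. The whole family therefore converges.
\end{proof}

\section{Competitive adsorption and unequal drifts}\label{sec:comp}

We turn to situation (II). Now $\Phi_s$ is the flow of $\bar b$, and
$$
V=\{\phi\in H^1(\T^d):\bar b\cdot\nabla\phi=0\}.
$$
Put $m^{in}=u^{in}+v^{in}$. A \emph{solution of the effective problem} is a function $c$ with values in $\R^N_+$ such that
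$$
\sqrt{c_i}\in L^\infty L^2\cap L^2V,\qquad w_i(t)=\int_0^tc_i\,ds\in L^\infty V,
$$
and such that, for a.e.\ $t$,
\begin{equation}\label{eff2}
\int(c_i+f_i(c))(t)\,\phi+\int A_i\nabla w_i(t)\cdot\nabla\phi=\int m_i^{in}\phi\qquad\text{for all }\phi\in V,\ 1\le i\le N .
\end{equation}

\begin{thm}\label{thm3}
Every sequence $\ve\to0$ has a subsequence along which
$$
\int_0^T\Big(\int|u-c|\,d\nu_\ve+\int|v-f(c)|\,d\sigma_\ve\Big)dt\to0,
$$
where $c$ is a solution of the effective problem. This solution is unique, and the whole family converges, if $N=1$ or if
\begin{equation}\label{Kcond}
K_N<\frac{8(\sqrt N+1)}{(\sqrt N-1)^2}.
\end{equation}
\end{thm}

We begin with some algebra. For $m\in\R^N_+$, write $c=\cc(m)$ and $\theta_i=f_i(c)$, $0\le i\le N$, so that $\theta_0=(1+\sum_jK_jc_j)^{-1}$. We have $\partial_jf_i=\theta_0K_j(\delta_{ij}-\theta_i)$, and a direct computation gives $\det(I+Df)\ge1$. Hence $D\cc$ is bounded and Lipschitz on $\R^N_+$.

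Put $K_0=0$ and $I_k=(K_{k-1},K_k)$. For $\xi\in\bigcup_kI_k$, define
$$
L_\xi=\sum_{i=1}^N\frac{K_im_i}{K_i-\xi}-\frac1\xi-1,\qquad g_\xi=\sum_{i=1}^N\frac{K_ic_i}{K_i-\xi}-\frac1\xi,\qquad\beta_\xi=-\frac{\xi\theta_0}{1+\xi\theta_0}.
$$
Using $\theta_i=K_ic_i\theta_0$, one checks that
\begin{equation}\label{alg}
L_\xi=(1+\xi\theta_0)g_\xi,\qquad g_\xi-L_\xi=\beta_\xi L_\xi=-\sum_{i=0}^N\frac{\xi\theta_i}{K_i-\xi}.
\end{equation}
On $I_k$, the function $\xi\mapsto L_\xi$ is strictly increasing. It therefore has the sign of $\xi-p_k$, for a unique $p_k(m)\in\overline{I_k}$. This point depends continuously on $m$, and $p_1>0$. Counting roots when all $c_i>0$, and passing to the limit otherwise, gives
$$
g_\xi=-\frac1\xi\prod_{k=1}^N\frac{1-\xi/p_k}{1-\xi/K_k}.
$$
So $p_1,\dots,p_N$ determine $m$.

The next lemma is a version, for unbounded solutions, of the compactness result of \cite{JPP}. It is proved by Tartar's method \cite{Tar}.

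\begin{lem}\label{cc}
Let $\mathcal Q=(0,2)^2$. Let $m_j\in W^{1,1}(\mathcal Q;\R^N_+)$ be bounded in $L^{5/3}$, and assume that $\partial_\tau m_j+\partial_s\cc(m_j)\to0$ in $L^1$. Then $(m_j)$ is relatively compact in $L^1(\mathcal Q)$.
\end{lem}

\begin{proof}
The functions $L_\xi$ and $g_\xi$ have the same sign. By the chain rule, $\partial_\tau L_\xi^\pm+\partial_sg_\xi^\pm\to0$ in $L^1$, where $L^\pm=\max(\pm L,0)$. In the variables $(\tau,z=s-\tau)$, the flux becomes $\beta_\xi L_\xi^\pm$, which is bounded by \eqref{alg}.

Fix $\xi<\zeta$ in the same interval $I_k$, and a test function $\varphi$. Put
$$
P=\varphi L_\xi^+,\qquad F=\beta_\xi P,\qquad P'=\varphi L_\zeta^-,\qquad F'=\beta_\zeta P' .
$$
Since $L_\xi<L_\zeta$, we have $PF'=P'F=0$. Also $\partial_\tau P+\partial_zF=h$, where $h$ is the sum of a bounded sequence in $L^{5/3}$ and a null sequence in $L^1$. In particular, $P$ is bounded in $L^\infty_\tau L^1_z$. The same holds for $P'$, $F'$ and $h'$.

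Let $k_r$ be an even mollifier in $z$ of width $r$. Let $\rho_r$ be the function supported in $[-r,r]$ with $\partial_z\rho_r=\delta_0-k_r$, so that $|\rho_r|\le1$. Integrating $\frac d{d\tau}\int P(\rho_r*P')\,dz$ in time gives
$$
\iint F(k_r*P')-F'(k_r*P)=\iint h(\rho_r*P')+P(\rho_r*h').
$$
The right-hand side is at most $Cr^{2/5}+o(1)$ in modulus as $j\to\infty$. For fixed $r$, the functions $k_r*P$ and $k_r*P'$ are bounded in $W^{1,1}$, hence compact in $L^1$. We let $j\to\infty$ and then $r\to0$.

Denote by an overline the average with respect to the Young measure of a subsequence of $(m_j)$. We have shown that, at almost every point,
\begin{equation}\label{tartar}
\overline{\beta_\xi L_\xi^+}\;\overline{L_\zeta^-}=\overline{L_\xi^+}\;\overline{\beta_\zeta L_\zeta^-}.
\end{equation}
By continuity, this holds simultaneously for all $\xi<\zeta$ in the same $I_k$.

Suppose that $p_k$ is not constant for the Young measure. Let $I'$ be the open interval between its essential infimum and supremum. For $\xi\in I'$, both $\overline{L_\xi^+}$ and $\overline{L_\xi^-}$ are positive. By \eqref{tartar}, the ratios $\overline{\beta_\xi L_\xi^\pm}/\overline{L_\xi^\pm}$ are all equal to one constant $\beta_*$, and $\beta_*>-1$ because $\beta_\xi>-1$. Hence $\overline{\beta_\xi L_\xi}=\beta_*\overline{L_\xi}$ on $I'$. By \eqref{alg}, both sides are rational functions of $\xi$. Letting $\xi\to\infty$ gives $1=-\beta_*$, a contradiction.

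So every $p_k$ is constant, the Young measure is a Dirac mass, and the subsequence converges strongly.
\end{proof}

We next separate the mean flow from the oscillations of the velocity. Let $B^\ve$ be $|Y^0|^{-1}b^\ve$, extended by zero to the solid. Since $\dv_yB^0=0$, we can write $B^0_j-\bar b_j=\sum_k\partial_{y_k}S_{jk}$. Here $S(x,y)$ is skew-symmetric, smooth in $x$, continuous in $y$, and has mean zero in $y$. Put $S_\ve=S(x,x/\ve)$. Then
$$
B^\ve(x,x/\ve)=\bar b+\ve\dv S_\ve+\ve q_\ve,
$$
where $q_\ve$ is bounded and divergence free. By \eqref{vel}, $q_\ve$ tends to zero weakly-$*$. For any extension of $w$ to the torus, the form
$$
\mathfrak a_i^\ve(w,\phi)=\int\big(\tfrac1\ve b_\ve\cdot\nabla w\,\phi+D_{i,\ve}\nabla w\cdot\nabla\phi\big)d\nu_\ve
$$
therefore satisfies, with summation over $j$ and $k$,
\begin{equation}\label{form}
\mathfrak a_i^\ve(w,\phi)=\frac1\ve\int\bar b\cdot\nabla w\,\phi-\int(S_\ve)_{jk}\partial_jw\,\partial_k\phi-\int w\,q_\ve\cdot\nabla\phi+\int D_{i,\ve}\nabla w\cdot\nabla\phi\,d\nu_\ve .
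\end{equation}
Taking $\psi=\psi^s=\phi$ in \eqref{weak} gives
\begin{equation}\label{balance}
\frac d{dt}\int\phi\,d\mu_i+\mathfrak a_i^\ve(u_i,\phi)=0 .
\end{equation}

The following proposition is the step in which the nonlinearity acts. It is false for a linear isotherm.

\begin{prop}\label{stream}
For every $h\in\R$, $\|m^\ve\circ\Phi_h-m^\ve\|_{L^1L^1}\to0$.
\end{prop}

\begin{proof}
We use Lemma \ref{entropy} on $(0,T+1)$. By \eqref{form} and \eqref{balance},
$$
\ve\,\partial_t\mu+\bar b\cdot\nabla\cc(m^\ve)=\ve\dv\mathcal G,\qquad\text{with $\mathcal G$ bounded in $L^1L^1$.}
$$
Let $\varrho$ be a non-negative mollifier of width $\delta=\ve^{1/3}$, and put $\hat m=\varrho*\mu$. This function is non-negative and bounded in $L^{5/3}L^{5/3}$. By \eqref{equil}, $\|\hat m-\varrho*m^\ve\|_{L^1H^1}\le C\ve/\delta^2\to0$. In particular, $\hat m-m^\ve\to0$ in $L^1L^1$.

The difference $\varrho*(\bar b\cdot\nabla\cc(m^\ve))-\bar b\cdot\nabla\cc(\hat m)$ is bounded pointwise by
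$$
C\int\varrho(z)\min\big(1,|z|+|m^\ve(x-z)-\hat m(x)|\big)|\nabla m^\ve(x-z)|\,dz+C|\nabla(\hat m-\varrho*m^\ve)| .
$$
The minimum tends to zero in $L^1(\varrho\,dz\,dx\,dt)$, hence in $L^5$, and $\nabla m^\ve$ is bounded in $L^{5/4}$. We conclude that
$$
\mathcal R_\ve=\ve\,\partial_t\hat m+\bar b\cdot\nabla\cc(\hat m)\to0\quad\text{in }L^1L^1 .
$$

Choose $r=r_\ve\to\infty$ such that $\ve r\to0$ and $r^2\|\mathcal R_\ve\|_{L^1L^1}\to0$. We may assume $h>0$. For $(t,x)\in(0,T)\times\T^d$, define on $\mathcal Q$
$$
m_{t,x}(\tau,s)=\hat m(t+\ve r\tau,\Phi_{rs}x),
$$
and put
$$
Z_{t,x}=\int_{(0,1)^2}|m_{t,x}(\tau,s+h/r)-m_{t,x}(\tau,s)|\,d\tau\,ds .
$$
The function $\partial_\tau m_{t,x}+\partial_s\cc(m_{t,x})$ equals $r\mathcal R_\ve$ at the corresponding point. The flow preserves volume, so the integral of $Z_{t,x}$ in $(t,x)$ is $\|m^\ve\circ\Phi_h-m^\ve\|_{L^1L^1}+o(1)$.

Suppose that this stays away from zero along a sequence. For a small fixed $\vartheta>0$, the mean in $(t,x)$ of
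$$
Z_{t,x}-\vartheta\|m_{t,x}\|_{L^{5/3}(\mathcal Q)}^{5/3}-r\|\partial_\tau m_{t,x}+\partial_s\cc(m_{t,x})\|_{L^1(\mathcal Q)}
$$
is then at least $\vartheta$. For each $\ve$, choose a point $(t,x)$ where this quantity is at least $\vartheta$. Since $Z_{t,x}\le C\|m_{t,x}\|_{L^{5/3}}$, the chosen functions are bounded in $L^{5/3}$, and their residuals are $O(1/r)$ in $L^1$. By Lemma \ref{cc} they are relatively compact in $L^1$. As $h/r\to0$, this forces $Z_{t,x}\to0$, which contradicts $Z_{t,x}\ge\vartheta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm3}]
\emph{Regularity in time.} Put $w_i^\ve(t)=\int_0^tu_i\,ds$ and $W=w_i^\ve(t+h)-w_i^\ve(t)\ge0$. Integrating \eqref{balance} in time gives
\begin{equation}\label{incr}
\mathfrak a_i^\ve(W,\phi)=\int\phi\,d\mu_i(t)-\int\phi\,d\mu_i(t+h).
\end{equation}
Take $\phi=W$ and drop the last term, which is non-positive. Let $\pi_h(t)=\int_t^{t+h}\|a\|_{H^1}^2ds$, which is bounded. Sobolev's inequality and \eqref{trace} give
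$$
\|W\|_{L^3(\nu_\ve)}+\int W\,d\sigma_\ve\le C\pi_h(t),\qquad\|u_i(t)\|_{L^{3/2}(\nu_\ve)}\le C\|a(t)\|_{H^1}.
$$
Hence $\|W\|_{H^1(\Omega_\ve)}^2\le C\pi_h(t)(1+\|a(t)\|_{H^1})$. Since $\|\pi_h\|_{L^2(0,T)}\le C\sqrt h$, we obtain
\begin{equation}\label{wh}
\int_0^T\|w_i^\ve(t+h)-w_i^\ve(t)\|_{H^1(\Omega_\ve)}^2\,dt\le C\sqrt h .
\end{equation}
The same argument started at $t=0$, where $u_i$ is bounded, shows that $E_\ve w_i^\ve$ is bounded in $L^\infty H^1$.

For $\phi\in V$, the first term of \eqref{form} vanishes, so $|\mathfrak a_i^\ve(W,\phi)|\le C\|W\|_{H^1(\Omega_\ve)}\|\phi\|_{H^1}$. By \eqref{incr}, \eqref{wh} and \eqref{equil}, the functions $t\mapsto\int m_i^\ve\phi$ have a convergent subsequence in $L^1(0,T)$. We choose one subsequence that works for a dense sequence $(\phi_j)$ in $V$.

\emph{Strong convergence.} The set $\mathcal B_L$ of non-negative functions $m$ with $\|\sqrt m\|_{H^1}\le L$ is compact in $L^2$. Suppose that $m,m'\in\mathcal B_L$ are invariant under the flow and that $m-m'$ is orthogonal to $V$. Then $m=m'$, as one sees by testing with $\sqrt m-\sqrt{m'}\in V$.

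Let $(h_j)$ enumerate the rationals. By compactness, for every $\delta>0$ there are $j_0$ and $\delta'>0$ with the following property. If $m,m'\in\mathcal B_L$ and
$$
\Big|\int(m-m')\phi_j\Big|+\|m\circ\Phi_{h_j}-m\|_{L^1}+\|m'\circ\Phi_{h_j}-m'\|_{L^1}\le\delta'\quad\text{for }j\le j_0,
$$
then $\|m-m'\|_{L^1}\le\delta$.

By Lemma \ref{entropy}, $m_i^\ve(t)\in\mathcal B_L$ outside a set of times of measure $O(L^{-2})$. The first step and Proposition \ref{stream} now show that $m^\ve$ is a Cauchy sequence in measure. So it converges to some $m$ in $L^pL^p$ for every $p<5/3$, and $m$ is invariant under the flow. Put $c=\cc(m)$. Then $\sqrt{c_i}\in L^\infty L^2\cap L^2V$. The convergences in the statement follow from \eqref{trace} and \eqref{equil}.

\emph{The limit equation.} Along a further subsequence, $\mu(t)\to m(t)$ in $H^{-1}$ for a.e.\ $t$. Fix such a $t$ and drop the index $i$. The functions $E_\ve w^\ve(t)$ converge weakly in $H^1$ and strongly in $L^2$ to $w(t)\in V$. Up to a subsequence, their gradients two-scale converge \cite{Al} to $\nabla w+\nabla_yw_1$.

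Test the time integral of \eqref{balance} with $\ve\phi_1(x,x/\ve)$. The terms containing $\mu$ are $O(\ve)$, so
$$
\int\big\langle b\cdot(\nabla w+\nabla_yw_1)\phi_1+D(\nabla w+\nabla_yw_1)\cdot\nabla_y\phi_1\big\rangle\,dx=0 .
$$
Since $\bar b\cdot\nabla w=0$, this is the cell problem defining $A_i$, with $e=\nabla w$. Hence $w_1=\chi\cdot\nabla w$ in $Y^0$, up to a function of $x$.

Now test with $\phi\in V$ and use \eqref{form}. The first term is zero and the third tends to zero. The second tends to
$$
-\iint S_{jk}\,\partial_{y_j}w_1\,\partial_k\phi\,dy\,dx=-\iint w_1(B^0-\bar b)\cdot\nabla\phi\,dy\,dx=-\int\langle b\,\chi\cdot\nabla w\rangle\cdot\nabla\phi\,dx .
$$
Adding the limit of the last term gives $\int A_i\nabla w\cdot\nabla\phi$, which proves \eqref{eff2}. No regularity of $\phi$ beyond $H^1$ has been used.

\emph{Uniqueness.} Let $z\in\R^N$, put $y_i=K_iz_i$, and let $q=(1+\sqrt N)/2$. Since $\sum_{i\ge1}\theta_i=1-\theta_0$, we have $(\sum_i\theta_iy_i)(\sum_iy_i)\le q(1-\theta_0)|y|^2$. Therefore
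$$
\sum_iK_iz_i\big(z+Df\,z\big)_i\ge\Big(\frac1{K_N}+\theta_0(1-q+q\theta_0)\Big)|y|^2\ge\Big(\frac1{K_N}-\frac{(q-1)^2}{4q}\Big)|y|^2 .
$$
The last factor is positive if $N=1$ or if \eqref{Kcond} holds. In that case,
\begin{equation}\label{mono}
\sum_iK_i(c_i-\tilde c_i)(m_i-\tilde m_i)\ge c_*|c-\tilde c|^2 .
\end{equation}

Because $A_i$ is smooth, its skew part contributes at most $C\|\nabla w_i\|\,\|\phi\|$ to \eqref{eff2}, after an integration by parts. Extend a solution to $t<0$ by $c=w=0$ and $m=m^{in}$. Denote averages over $(t-h,t)$ by a superscript $h$. Average \eqref{eff2} and test with $c_i^h=\partial_tw_i^h\in V$. This gives
$$
\int m_i^hc_i^h+\frac12\frac d{dt}\int A_i\nabla w_i^h\cdot\nabla w_i^h\le\int m_i^{in}c_i^h+C\|\nabla w_i^h\|\,\|c_i^h\| .
$$
Since $m_i^h\ge c_i^h\ge0$, it follows that $c\in L^2L^2$, as in the duality estimate of \cite{PS}.

Apply the same computation to the difference of two solutions, multiply by $K_i$, sum over $i$, and let $h\to0$. By \eqref{mono}, for a.e.\ $t$,
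$$
\int_0^t\|c-\tilde c\|^2ds+\|\nabla(w-\tilde w)(t)\|^2\le C\int_0^t\|\nabla(w-\tilde w)\|\,\|c-\tilde c\|\,ds .
$$
Gronwall's lemma gives $c=\tilde c$.
\end{proof}

\section{Examples}\label{sec:ex}

\emph{Admissible velocities.} Let $d=2$ and let the solid consist of isolated grains. Choose a smooth periodic $\zeta(y)$ of mean zero such that $y+\zeta(y)$ is constant on each grain. For any smooth stream function $H$ with bounded derivatives, the field
$$
b_\ve=|Y^0|\,\nabla^\perp\big[H(x+\ve\zeta(x/\ve))\big]
$$
vanishes on the grains and satisfies \eqref{vel} with $\bar b=\nabla^\perp H$. So every planar mean flow occurs.

\emph{Uniform flow.} If the coefficients do not depend on $x$, the change of variables $x\mapsto x-b^*t/\ve$ turns \eqref{ade} into the homogenized equation of \cite{AH}. Theorem \ref{thm1} then adds a convergence rate to their result, for smooth coefficients and smooth data at equilibrium.

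\emph{Shear flow.} On $\T^2$, let the mean flow be $(\beta(x_2),0)$ with $\beta'\neq0$ almost everywhere. Its Jacobian matrix is unbounded in time. Both $\cV$ and $V$ consist of the $H^1$ functions of $x_2$, and \eqref{eff2} becomes
$$
\partial_t(c_i+f_i(c))=\partial_2(\bar A_i\,\partial_2c_i),\qquad\bar A_i(x_2)=\int(A_i)_{22}\,dx_1 .
$$

\emph{Closed streamlines.} In a region foliated by closed regular level curves of $H$, the coarea formula turns \eqref{eff2} into
$$
\Big(\oint\frac{dl}{|\nabla H|}\Big)\partial_t(c_i+f_i(c))=\partial_H\Big[\Big(\oint\frac{A_i\nabla H\cdot\nabla H}{|\nabla H|}\,dl\Big)\partial_Hc_i\Big].
$$
This is a nonlinear, multicomponent form of the equation of \cite{FW}.

The next statement isolates the effect of the nonlinearity.\begin{cor}
On the torus, the limit is constant in space for all initial data
\begin{itemize}
\item[(a)] in situation (I), if and only if $b^*\cdot\nabla$ has no non-constant $H^1$ eigenfunction;
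\item[(b)] in situation (II), if and only if $\bar b$ has no non-constant $H^1$ first integral.
\end{itemize}
\end{cor}

\begin{proof}
The conditions mean $\cV=\R$ and $V=\R$, and they are sufficient by Theorems \ref{thm2} and \ref{thm3}. Conversely, take a non-zero $\phi$ of mean zero in $\cV$ or in $V$, and data whose total concentration is not orthogonal to $\phi$. Then \eqref{eff1} or \eqref{eff2} has no spatially constant solution.
\end{proof}

Criterion (a) is that of \cite{CKRZ}, and (b) is strictly weaker. Consider a uniform flow whose components are rationally independent. With a linear isotherm, a non-constant profile travels and decays on the time scale $1$. With Langmuir kinetics on immobile sites, it is flattened in a time that tends to zero with $\ve$.

\begin{rem}
Three questions remain open here. We do not treat a nonlinear isotherm with a mobile adsorbate when \eqref{drift} fails. Situation (II) is treated only on the torus. For $N\ge2$, we do not know whether \eqref{Kcond} is needed for uniqueness.
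\end{rem}

\end{document}
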